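\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\DISJ}{\mathrm{DISJ}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}
\newcommand{\rank}{\operatorname{rank}}
\title{Rank Bounds for the Garden-Hose Model\\and an Asymptotically Optimal Protocol for Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
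We study equality in the garden-hose model, where two players connect the ends of shared pipes and the side on which water emerges is the output. The number of pipes needed for $n$-bit inputs was known to lie between roughly $n$ and $1.359n$, and its leading constant was open. We prove that this number is $n+\Theta(\log n)$. For the lower bound, we give each hose a signed weight that vanishes when exactly one of its two pipes is wet. This produces a triangular matrix of small rank and shows that equality, disjointness, and greater-than need at least $n+\frac12\log_2 n$ pipes. For the upper bound, we encode inputs as lattice paths of equal area and obtain an explicit protocol with $n+2\log_2 n+O(1)$ pipes. The same protocol attains the optimal trade-off between the number of pipes and the length of the water's route, up to a logarithmic number of input bits.
\end{abstract}

\section{Introduction}
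In the garden-hose model, Alice and Bob share $m$ pipes, and Alice has a water tap. Each player, knowing only his or her own input, joins some of the pipe ends in pairs with hoses. The tap is then opened. The output is $1$ if the water comes out on Bob's side and $0$ if it comes out on Alice's. The least number of pipes with which a function $f$ can be computed is its \emph{garden-hose complexity} $\GH(f)$.

Buhrman, Fehr, Schaffner, and Speelman introduced the model to analyze attacks on position-based quantum cryptography, in which each pipe represents an EPR pair~\cite{BFSS13}. They computed equality on $n$-bit strings with $3n+1$ pipes. Margalit and Matsliah lowered the leading constant to $1.448$ by a computer search (see~\cite{CSWX14}). Chiu, Szegedy, Wang, and Xu~\cite{CSWX14} reached $1.359$ using simulated annealing and permutation groups. The lower bound, due to Pietrzak (see~\cite{BFSS13,CSWX14}), has leading term $n$. Klauck and Podder~\cite{KP14} obtained lower bounds for other functions from nondeterministic communication complexity and studied protocols in which few pipes become wet. To our knowledge, the best bounds for equality have remained
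\[
n\le\GH(\EQ_n)\le1.359\,n+O(1),
\]
leaving the leading constant undetermined.

We show that the constant is one and find the order of the next term. For every $n\ge20$,
\begin{equation}\label{eq:main}
n+\tfrac12\log_2 n\;\le\;\GH(\EQ_n)\;\le\;n+2\log_2 n+11.
\end{equation}
The argument adapts two ideas that Kuptsov~\cite{Kup26} used for half-duplex communication. The first is to replace a zero-one compatibility pattern by signed weights with the same zeros, and to multiply these weights along a triangular fooling sequence. Here the factors correspond to Bob's hoses, and a suitable choice of signs makes their product a homogeneous polynomial. It follows that a protocol with $m$ pipes admits no triangular sequence longer than
\[
\binom{m}{\lfloor(m-1)/2\rfloor}.
\]
This gives the lower bound in~\eqref{eq:main}, which also holds for disjointness and greater-than.

The second idea is that a test detecting discrepancies in only one direction becomes an equality test on a layer of constant sum. Our main task is to build such a test at a cost of one pipe per bit. We assign wirings to nonnegative lattice paths so that equal paths are accepted, while the water spills on Alice's side whenever her path rises above Bob's at some point. These wirings attain the rank bound within a factor of eight. Restricting to paths of a single area loses only a polynomial factor and gives the upper bound in~\eqref{eq:main}.

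The construction also determines the trade-off with time. With $m$ pipes, of which at most $\tau\le m/2$ may become wet, equality can be decided on inputs of $\log_2\binom m\tau-O(\log m)$ bits, and this is optimal up to the error term.

\section{Garden-hose protocols and closed sets}
Let $X,Y$ be finite sets and let $f:X\times Y\to\{0,1\}$. A protocol with $m$ pipes assigns a \emph{wiring} to every $x\in X$ and every $y\in Y$. Each pipe has one end on Alice's side and one on Bob's. Alice's wiring attaches the tap to at most one of her ends and joins some of her other ends in disjoint pairs. Bob's wiring joins some of his ends in disjoint pairs. A joined pair is a \emph{hose}, and an end with no attachment is \emph{open}.

In the \emph{run} on $(x,y)$, water flows from the tap through pipes and hoses. No end has two attachments, so the water follows a simple path, which terminates at an open end. The output is $1$ if this end is on Bob's side. It is $0$ if the end is on Alice's side or the tap is unattached. The pipes on the path are \emph{wet}, and the others are \emph{dry}. The protocol computes $f$ if the output equals $f(x,y)$ for all $x,y$.

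For equality, the opposite output convention changes the complexity by at most one: an extra pipe can carry the water from the tap to Bob, after which the players exchange roles.

Call a set $W$ of pipes \emph{closed} for a wiring if every hose of that wiring has both or neither of its pipes in $W$.

\begin{lemma}[Accepting runs]\label{lem:accept}
Suppose the run on $(x,y)$ has output $1$ and wet set $W$. Then $|W|$ is odd, $W$ is closed for both wirings, and no pipe of $W$ is open on Alice's side. Exactly $(|W|-1)/2$ of Bob's hoses lie inside $W$.
\end{lemma}
\begin{proof}
The water crosses to Bob once more often than it crosses back. We may therefore list the wet pipes in order as $p_1,\ldots,p_{2s+1}$. On Alice's side, $p_1$ is attached to the tap and $p_{2i}$ is joined to $p_{2i+1}$ for $1\le i\le s$. On Bob's side, $p_{2i-1}$ is joined to $p_{2i}$ for $1\le i\le s$, and $p_{2s+1}$ is open. This list accounts for every end of a wet pipe, and all the assertions follow.
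\end{proof}

\begin{corollary}[Closed-set lemma]\label{cor:closed}
Suppose the run on $(x,y)$ has output $1$ and wet set $W$. If $W$ is closed for Bob's wiring on $y'$, then the run on $(x,y')$ also has output $1$.
\end{corollary}
\begin{proof}
In the run on $(x,y')$, the water first enters a pipe of $W$. Since $W$ is closed for both wirings in use, it never leaves $W$. No pipe of $W$ is open on Alice's side, so the water comes out on Bob's.
\end{proof}

In particular, a protocol for equality has different wet sets on different inputs $(x,x)$. This observation underlies the earlier lower bound.

\section{A rank bound from hose weights}
We use a one-sided form of the ordered fooling sets of~\cite{Kup26}; see also~\cite{Dek26}.

\begin{definition}\label{def:T}
A \emph{triangular sequence} of length $\ell$ for $f$ is a list $(x_1,y_1),\ldots,(x_\ell,y_\ell)$ such that
\[
f(x_i,y_i)=1\quad\text{for all }i,\qquad f(x_i,y_j)=0\quad\text{for all }i<j.
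\]
We write $T(f)$ for the greatest length of a triangular sequence.
\end{definition}

Represent a set $W$ of pipes by the vector $z\in\{-1,1\}^m$ with $z_p=-1$ exactly when $p\in W$. Then $W$ is closed for a wiring if and only if $z_p=z_q$ for each of its hoses $\{p,q\}$.

\begin{definition}\label{def:witness}
A \emph{hose witness} is a symmetric function $\nu:\{-1,1\}^2\to\mathbb R$ with
\[
\nu(z,z')=0\quad\Longleftrightarrow\quad z\ne z'.
\]
For a matching $B$ on $\{1,\ldots,m\}$, put
\[
P_B(z)=\prod_{\{p,q\}\in B}\nu(z_p,z_q).
\]
Let $d_m(\nu)$ be the dimension of the span of the functions $P_B$ on $\{-1,1\}^m$, where $B$ ranges over the matchings with exactly $\lfloor(m-1)/2\rfloor$ pairs.
\end{definition}

\begin{theorem}[Hose-weight bound]\label{thm:rank}
If $f$ has a protocol with $m\ge1$ pipes, then $T(f)\le d_m(\nu)$ for every hose witness $\nu$.
\end{theorem}
\begin{proof}
Fix a triangular sequence of length $\ell$. Let $W_j$ be the wet set of the run on $(x_j,y_j)$, and let $z^{(j)}$ be its sign vector. By Lemma~\ref{lem:accept}, Bob's wiring on $y_j$ has $(|W_j|-1)/2$ hoses inside $W_j$, and its other hoses join dry pipes. Add pairs of unmatched dry pipes until at most one dry pipe is unmatched. The resulting matching $B_j$ contains all of Bob's hoses and has
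\[
\frac{|W_j|-1}{2}+\left\lfloor\frac{m-|W_j|}{2}\right\rfloor
=\left\lfloor\frac{m-1}{2}\right\rfloor
\]
pairs. Define an $\ell\times\ell$ matrix by
\[
Q_{ij}=P_{B_j}\bigl(z^{(i)}\bigr).
\]
Its columns are evaluations of functions from a space of dimension $d_m(\nu)$, so $\rank Q\le d_m(\nu)$.

Every pair of $B_j$ lies inside $W_j$ or outside it, and hence $Q_{jj}\ne0$. If $Q_{ij}\ne0$, then no pair of $B_j$ has exactly one pipe in $W_i$. Thus $W_i$ is closed for Bob's wiring on $y_j$, and Corollary~\ref{cor:closed} gives $f(x_i,y_j)=1$. By Definition~\ref{def:T}, this cannot happen for $i<j$. The matrix $Q$ is therefore triangular and nonsingular, which gives $\ell\le d_m(\nu)$.
\end{proof}

Bounding a combinatorial structure by the rank of a matrix with prescribed zeros goes back to Haemers~\cite{Hae79}; for a directed version, see Blokhuis~\cite{Blo93}. Asadi, Culf, and May~\cite{ACM24} have used ranks of this kind for the quantum routing task that motivates the garden-hose model.

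\section{A homogeneous witness}
The zero-one witness is $(1+zz')/2$. Its products involve monomials of all even degrees, and counting these monomials gives only $T(f)\le2^{m-1}$. Changing the sign of one nonzero value puts all the monomials in a single degree.

\begin{proposition}\label{prop:linear}
If $f$ has a protocol with $m\ge1$ pipes, then
\[
T(f)\le\binom{m}{\lfloor(m-1)/2\rfloor}.
\]
\end{proposition}
\begin{proof}
Take $\nu(z,z')=z+z'$. With rows and columns in the order dry, wet, its matrix is
\[
\begin{pmatrix}2&0\\0&-2\end{pmatrix},
\]
so it is a hose witness. Let $B$ be a matching with $h=\lfloor(m-1)/2\rfloor$ pairs. The factors of
\[
P_B(z)=\prod_{\{p,q\}\in B}(z_p+z_q)
\]
are linear forms in disjoint sets of variables. Hence $P_B$ is multilinear and homogeneous of degree $h$. There are $\binom mh$ multilinear monomials of this degree, so $d_m(\nu)\le\binom mh$. Now apply Theorem~\ref{thm:rank}.
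\end{proof}

\section{Lower bounds for three Boolean functions}
The function $\EQ_n$ is $1$ when two $n$-bit strings are equal. The function $\DISJ_n$ is $1$ when two subsets of $\{1,\ldots,n\}$ are disjoint. The function $\GT_n$ is $1$ when the first of two integers in $\{0,\ldots,2^n-1\}$ is larger than the second.

\begin{theorem}\label{thm:lower}
For $n\ge3$ and $f\in\{\EQ_n,\DISJ_n,\GT_n\}$,
\[
\GH(f)\ge n+\tfrac12\log_2 n.
\]
\end{theorem}
\begin{proof}
We use the standard triangular sequences for these functions. For equality, list the pairs $(x,x)$ in any order. For disjointness, list the pairs $(S,\overline S)$ with larger sets $S$ first. A set is not contained in any later set, so it meets the complement of every later set. For greater-than, list $(i,i-1)$ for $i=1,\ldots,2^n-1$; if $i<j$, then $i\le j-1$. In each case $T(f)\ge2^n-1\ge\frac78\,2^n$.

Let $m=\GH(f)$. Proposition~\ref{prop:linear} and the usual bound on the central binomial coefficient give
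\[
\frac78\,2^n\le\binom{m}{\lfloor m/2\rfloor}\le\sqrt{\frac2\pi}\,\frac{2^m}{\sqrt m}.
\]
Since $\sqrt{2/\pi}<7/8$, we have $2^m\ge2^n\sqrt m$. This implies first $m\ge n$ and then $m\ge n+\frac12\log_2 n$.
\end{proof}

\section{An equality protocol from bracket words}
To approach the rank bound, a protocol must obtain almost one bit of information from every pipe, including the dry ones. We first construct a one-sided test with this efficiency.

For a word $w\in\{\U,\D\}^L$, let the \emph{height} $h_j(w)$ be the number of $\U$'s minus the number of $\D$'s among its first $j$ letters. The word is a \emph{ballot word} if all its heights are nonnegative. It is \emph{admissible} if, in addition, its last letter is $\D$. Read $\U$ as an opening bracket and $\D$ as a closing bracket. In a ballot word, each $\D$ is then matched with its own earlier $\U$, while some $\U$'s may remain unmatched.

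We use $L+1$ pipes and number the first $L$ of them from both ends:
\[
a_t=\text{pipe }t,\qquad b_u=\text{pipe }L+1-u,\qquad c=\text{pipe }L+1
\qquad(1\le t,u\le L).
\]
Given an admissible word, assign its $t$-th $\D$ to $a_t$ and its $u$-th $\U$ to $b_u$. The word has $L$ letters, so distinct letters receive distinct pipes.

A \emph{peak} is an occurrence of $\U\D$ in consecutive positions. Suppose the word has $r$ peaks, and that the $i$-th peak from the left consists of the $u_i$-th $\U$ and the $t_i$-th $\D$. Then $1=t_1<\cdots<t_r$ and $u_1<\cdots<u_r$. The word determines the following wirings.
\begin{itemize}
\item Alice attaches the tap to $a_1$, joins $b_{u_i}$ to $a_{t_{i+1}}$ for $1\le i<r$, and joins $b_{u_r}$ to $c$.
\item Bob joins $a_t$ to $b_u$ whenever the $t$-th $\D$ is matched with the $u$-th $\U$.
\end{itemize}
All other ends are left open. For example:
\[
\begin{tabular}{@{}lll@{}}\toprule
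Word & Alice's wiring & Bob's wiring\\\midrule
$\U\D\U\U\D\D$ & tap--$a_1$,\quad $b_1$--$a_2$,\quad $b_3$--$c$ & $a_1$--$b_1$,\quad $a_2$--$b_3$,\quad $a_3$--$b_2$\\
$\U\U\D\D\U\D$ & tap--$a_1$,\quad $b_2$--$a_3$,\quad $b_3$--$c$ & $a_1$--$b_2$,\quad $a_2$--$b_1$,\quad $a_3$--$b_3$\\\bottomrule
\end{tabular}
\]
Routes that alternate between two increasing sets also occur in Kapoutsis's work on two-way automata~\cite{Kap05}. In the present model Bob cannot simply stop the water, because an open end on his side means acceptance. The bracket matching solves this problem by sending misdirected water back to pipes belonging to earlier letters.

\begin{lemma}[Height test]\label{lem:test}
Let Alice use the admissible word $w$ and Bob the admissible word $w'$, both of length $L$.
\begin{enumerate}
\item[(i)] If $w=w'$, the output is $1$.
\item[(ii)] If $h_j(w)>h_j(w')$ for some $j$, the output is $0$.
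\end{enumerate}
\end{lemma}
\begin{proof}
The two letters of a peak are matched with each other. If $w=w'$, the water therefore passes through $a_{t_1},b_{u_1},\ldots,a_{t_r},b_{u_r},c$. The pipe $c$ is open on Bob's side, which proves~(i).

For~(ii), take the least $j$ with $h_j(w)>h_j(w')$. Heights at the same position have the same parity, so $h_{j-1}(w)=h_{j-1}(w')$, and the $j$-th letter is $\U$ in $w$ and $\D$ in $w'$. The two prefixes of length $j-1$ thus contain the same number $u$ of $\U$'s and the same number $t-1$ of $\D$'s. Put
\[
A=\{a_1,\ldots,a_t\},\qquad B=\{b_1,\ldots,b_u\}.
\]
These sets are disjoint, since $t+u=j\le L$.

In $w'$, the first $t$ copies of $\D$ lie among the first $j$ letters, so they are matched with copies of $\U$ among the first $u$. Hence Bob joins every pipe of $A$ to a pipe of $B$.

In $w$, the $j$-th letter is the $(u+1)$-st $\U$. Since $w$ ends with $\D$, some $\D$ follows this letter. The first such $\D$ is the $t$-th $\D$ of $w$, and it completes a peak, say the $q$-th. Thus $t_q=t$ and $u_q\ge u+1$. Now consider $b_v\in B$. In $w$ this pipe is assigned to a $\U$. Consequently it is either open on Alice's side, or $v=u_i$ for some $i$. In the latter case $u_i\le u<u_q$, so $i<q$, and Alice joins $b_v$ to $a_{t_{i+1}}$ with $t_{i+1}\le t_q=t$. Hence every pipe of $B$ is either open on Alice's side or joined there to a pipe of $A$.

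The water starts in $a_1\in A$. By induction, it crosses to Bob only through pipes of $A$ and returns only through pipes of $B$. No pipe of $A$ is open on Bob's side, so the output is $0$.
\end{proof}

Define the \emph{area} of a word as $\sum_{j=1}^L h_j(w)$, and let $W_{L,s}$ be the set of admissible words of length $L$ and area $s$.

\begin{theorem}[Equality protocol]\label{thm:protocol}
For any $L$ and $s$, equality on a set of at most $|W_{L,s}|$ inputs can be computed with $L+1$ pipes.
\end{theorem}
\begin{proof}
Give distinct inputs distinct words of $W_{L,s}$, and let each player use the wiring of the word assigned to his or her input. Equal inputs are accepted by Lemma~\ref{lem:test}(i).

Suppose Alice's word $w$ differs from Bob's word $w'$. A word is determined by its heights, so the two height sequences differ. They have the same sum, so $h_j(w)>h_j(w')$ for some $j$. Lemma~\ref{lem:test}(ii) shows that the output is $0$.
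\end{proof}

It remains to find a large layer. We count low ballot words using Pitman's transformation of a random walk~\cite{Pit75}.

\begin{proposition}[Size of a layer]\label{prop:count}
For every $L\ge3$ there is an $s$ with
\[
|W_{L,s}|\ge\frac{2^L}{128L^2}.
\]
Consequently, $\GH(\EQ_n)\le n+2\log_2 n+11$ for $n\ge20$.
\end{proposition}
\begin{proof}
Put $N=L-2$, and consider the $2^N$ walks $0=S_0,S_1,\ldots,S_N$ with steps $\pm1$. By Kolmogorov's maximal inequality, at least three quarters of them satisfy $|S_j|<2\sqrt N$ for all $j$. For such a walk, set
\[
\mu_j=-\min_{i\le j}S_i,\qquad H_j=S_j+2\mu_j.
\]
A step of $S$ that reaches a new minimum becomes an upward step of $H$, and all other steps are unchanged. Moreover, $0\le\mu_j\le H_j<6\sqrt N$. Thus $H$ is the height sequence of a ballot word of length $N$.

We claim that
\begin{equation}\label{eq:recover}
\mu_j=\min\Bigl\{\mu_N,\ \min_{i\ge j}H_i\Bigr\}.
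\end{equation}
Indeed, $H_i\ge\mu_i\ge\mu_j$ for $i\ge j$, which proves~\eqref{eq:recover} when $\mu_j=\mu_N$. If $\mu_j<\mu_N$, let $i\ge j$ be the time just before $S$ next reaches a new minimum. Then $S_i=-\mu_j$ and $\mu_i=\mu_j$, so $H_i=\mu_j$, and~\eqref{eq:recover} holds again.

It follows that $H$ and $\mu_N$ determine $S$. The integer $\mu_N$ takes at most $2\sqrt N+1\le3\sqrt N$ values. Hence at least $2^N/(4\sqrt N)$ ballot words of length $N$ have all their heights below $6\sqrt N$.

Append $\U\D$ to each of these words. The resulting words are admissible and have heights at most $7\sqrt L$, so their areas are positive integers not exceeding $7L^{3/2}$. Some area is therefore shared by at least
\[
\frac{2^{L-2}}{4\sqrt L\cdot7L^{3/2}}\ge\frac{2^L}{128L^2}
\]
words.

For $n\ge20$, take $L=n+\lceil2\log_2 n\rceil+9$. Then $L\le2n$, and
\[
\frac{2^L}{128L^2}\ge\frac{512\,n^2\,2^n}{128\cdot4n^2}=2^n.
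\]
Theorem~\ref{thm:protocol} gives $\GH(\EQ_n)\le L+1\le n+2\log_2 n+11$.
\end{proof}

\begin{corollary}[Complexity of equality]\label{cor:main}
We have $\GH(\EQ_n)=n+\Theta(\log n)$. In particular,
\[
\lim_{n\to\infty}\frac{\GH(\EQ_n)}{n}=1.
\]
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:lower} with Proposition~\ref{prop:count}.
\end{proof}

\begin{remark}
The wirings can be computed in time polynomial in $n$. Dynamic programming over position, current height, and remaining area counts the admissible completions of any prefix. These counts identify a largest layer and produce its $i$-th word in lexicographic order.
\end{remark}

\subsection*{Protocols with few wet pipes}
Following Klauck and Podder~\cite{KP14}, we measure the time of a run by its number of wet pipes. Let $E(m,\tau)$ be the largest size of a set on which equality can be computed with $m$ pipes, at most $\tau$ of which are wet in any run.

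\begin{proposition}\label{prop:time}
Uniformly for $4\le\tau\le m/2$,
\[
\log_2E(m,\tau)=\log_2\binom m\tau+O(\log m).
\]
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:closed}, different inputs $(x,x)$ have different wet sets. Hence
\[
E(m,\tau)\le\sum_{j\le\tau}\binom mj\le m\binom m\tau.
\]

For the other direction, put $k=\lfloor(m-1)/2\rfloor$ and $r=\lfloor\tau/2\rfloor-1$, so that $1\le r\le k$. The ballot words of length $2k$ with final height zero and exactly $r$ peaks are admissible. They are counted by the Narayana number~\cite{Sta15}
\[
\frac1k\binom kr\binom k{r-1}\ge\frac1{k^2}\binom kr^2.
\]
Their areas lie between $1$ and $k^2$, so at least $k^{-4}\binom kr^2$ of them have a common area. Use these words in the protocol of Theorem~\ref{thm:protocol}, which needs $2k+1\le m$ pipes. Alice attaches exactly $2r+1$ ends. Every wet pipe except possibly the last has an attached end on her side, so at most $2r+2\le\tau$ pipes are wet.

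Vandermonde's identity and the log-concavity of binomial coefficients give $\binom{2k}{2r}\le(2r+1)\binom kr^2$. Since $m-2k\le2$ and $\tau-2r\le3$, we also have $\binom m\tau\le m^5\binom{2k}{2r}$. Therefore $E(m,\tau)\ge m^{-10}\binom m\tau$.
\end{proof}

\section{Limitations and open problems}
The coefficient $\frac12$ in the lower bound cannot be improved by considering triangular sequences alone. For $m\ge4$, list all admissible words of length $m-1$ in order of nonincreasing area. Each word exceeds every later word in height at some position. By Lemma~\ref{lem:test}, the pairs $(w,w)$ form a triangular sequence for the function that these wirings compute with $m$ pipes. There are $\binom N{\lfloor N/2\rfloor}$ ballot words of length $N$, and appending $\U\D$ makes each of them admissible. The sequence therefore has length at least
\[
\binom{m-3}{\lfloor(m-3)/2\rfloor}\ge\frac18\binom{m}{\lfloor m/2\rfloor}.
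\]
Thus Proposition~\ref{prop:linear} is tight within a factor of eight. The gap of $\frac32\log_2 n$ in~\eqref{eq:main} is the price of fixing the area.

We leave the following questions open.
\begin{enumerate}\setlength{\itemsep}{.35em}
\item Does $(\GH(\EQ_n)-n)/\log_2 n$ converge, and if so, to which number in $[\frac12,2]$? A lower bound above $\frac12$ would have to use rejection on both sides of the diagonal.
\item Can disjointness or greater-than be computed with $n+o(n)$ pipes? Lemma~\ref{lem:test} does not specify the output when Alice's path is different from Bob's and nowhere above it. Equality allows us to discard such pairs, but these two functions require many unequal pairs to be accepted.
\item Is there a rank argument giving a lower bound of $(1+\varepsilon)n$ for an explicit function of two $n$-bit inputs? Since $T(f)\le2^n$, Proposition~\ref{prop:linear} cannot do so.
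\end{enumerate}

\section*{Declaration on AI assistance}
This paper, including its proofs, was produced by Claude (Anthropic), an AI system. It has not been refereed or formally verified.

\end{document}
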